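\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\dfn}[1]{{\bf #1}}
\newcommand{\bbm}{\begin{bmatrix}}
\newcommand{\ebm}{\end{bmatrix}}
\newcommand{\bpm}{\begin{pmatrix}}
\newcommand{\epm}{\end{pmatrix}}
\newcommand{\sm}[1]{\left(\begin{smallmatrix}#1\end{smallmatrix}\right)}

\title[Free plurisubharmonic functions are real analytic]{Automatic analyticity and global realization of free plurisubharmonic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

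\begin{document}

\begin{abstract}
Pascoe proved that a uniformly real analytic free plurisubharmonic function, on a connected uniformly open set containing $0$ in finitely many variables, is a convex function of an analytic free function. We obtain the same realization on every open free set, in any number of variables, from upper semicontinuity and the sub-mean value inequality alone. Hence every free plurisubharmonic function is real analytic, which disproves a conjecture of Pascoe. Minimal realizations are unique up to a constant linear fractional transformation. On a connected set, a function which is real analytic at each level is plurisubharmonic as soon as two Hankel matrices of its Taylor coefficients at one point are positive semidefinite.
\end{abstract}

\maketitle

\section{Introduction}

A function on an open subset of $\C^d$ is \dfn{plurisubharmonic} if it is upper semicontinuous and obeys the sub-mean value inequality on complex lines. Such a function can be discontinuous even when it is finite everywhere. Convex functions are somewhat better behaved, but they too can have corners.

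Convexity becomes rigid when it is imposed on matrices of all sizes. A matrix convex function on an interval is real analytic \cite{Kraus}, and Pascoe and Tully-Doyle extended this to several noncommuting variables \cite{PTD}. We prove that the weaker condition of plurisubharmonicity already forces the same rigidity.

\subsection{Free noncommutative functions}
Let $R$ be a complex vector space and let $\mathcal M(R)=\bigcup_n M_n(R)$. A \dfn{free set} is a nonempty set $D\subseteq\mathcal M(R)$ closed under direct sums and unitary conjugation. It is \dfn{open}, or \dfn{connected}, if every level $D_n=D\cap M_n(R)$ is open, or path connected. If $R$ is infinite dimensional, all topological and analytic conditions are imposed only on the spaces $M_n(R')$ with $R'\subseteq R$ finite dimensional, and each path must lie in such a space. Nothing is assumed to be uniform in $n$.

Let $\E,\E'$ be Hilbert spaces. A \dfn{real free function} with values in $\B(\E,\E')$ assigns to each $X\in D_n$ a bounded operator $F(X):\E^n\to(\E')^n$, so that
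$$F(X\oplus Y)=F(X)\oplus F(Y),\qquad F(VXV^*)=VF(X)V^*\quad (V\text{ unitary}).$$
It is \dfn{analytic}, or \dfn{real analytic}, if it is so on each level. We write
$$\partial F(X)[H]=\frac{\partial}{\partial z}F(X+zH)\Big|_{z=0},\qquad \Delta F(X)[H]=\frac{\partial^2}{\partial\bar z\,\partial z}F(X+zH)\Big|_{z=0}.$$

We use the following standard facts. A function $F$ on an open free set is an analytic free function exactly when it is locally bounded and \dfn{preserves intertwinings}: $\Gamma X=Y\Gamma$ implies $\Gamma F(X)=F(Y)\Gamma$ for rectangular scalar matrices $\Gamma$. In that case, for small $t$,
\begin{equation}\label{triangular}
F\bpm X&0\\ tK&Y\epm=\bpm F(X)&0\\ tF'&F(Y)\epm,
\end{equation}
where $F'=SF(X)-F(Y)S$ if $K=SX-YS$, and $F'=\partial F(X)[K]$ if $X=Y$. Upper triangular matrices behave in the same way. See \cite{KVV}. Also, if $R=\C^d$ and $0\in D_1$, the Taylor series at $0$ of a real analytic free function has the form $\sum_\omega c_\omega Z^\omega$, where $\omega$ runs over words in the letters $z_i,z_i^*$ and terms are grouped by degree. See \cite{KS} and \cite[Section 1.1]{P}.

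A self-adjoint real free function $f$ on an open free set is \dfn{plurisubharmonic} if $X\mapsto\ip{f(X)\xi}{\xi}$ is plurisubharmonic on $D_n$ for all $n$ and all $\xi\in\E^n$. For $C^2$ functions this is the usual condition $\Delta f(X)[H]\ge0$. Examples are $Z^*Z$, $ZZ^*$, and $\varphi(\re Z)$ with $\varphi$ matrix convex.

A \dfn{realization} of $f$ consists of Hilbert spaces $\HH^\pm$ and an analytic free function
\begin{equation}\label{Mblocks}
M=\bbm g/2&(v^-)^*\\ v^+&T\ebm
\end{equation}
on $D$ with values in $\B(\E\oplus\HH^-,\E\oplus\HH^+)$, such that at each point of $D$ we have $\|T\|<1$ and
\begin{equation}\label{realization}
f=\re g+\bbm v^+\\ v^-\ebm^*\bbm 1&-T\\ -T^*&1\ebm^{-1}\bbm v^+\\ v^-\ebm .
\end{equation}
Given a realization, put
\begin{equation}\label{state}
U=\bbm U^+\\ U^-\ebm=\bbm 1&-T\\ -T^*&1\ebm^{-1}\bbm v^+\\ v^-\ebm .
\end{equation}
The realization is \dfn{minimal} if the vectors $SU(X)\xi$, with $S$ a scalar row and $S\xi=0$, are dense in $\HH=\HH^+\oplus\HH^-$. If $0\in D_1$, it is \dfn{normalized} when $T(0)$, $v^+(0)$ and $v^-(0)$ are zero.

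Greene, Helton and Vinnikov \cite{GHV} and Greene \cite{G} classified the plurisubharmonic polynomials. Dym, Helton, Klep, McCullough and Vol\v ci\v c \cite{DHKMV} showed that a rational function which is plurisubharmonic near $0$ is a convex rational function of an analytic one. Formula \eqref{realization} is due to Pascoe \cite[Theorem 1.1]{P}. He proved existence and essential uniqueness of a normalized realization when $\dim R<\infty$, the set $D$ is connected, uniformly open and contains $0$, and $f$ is uniformly real analytic and plurisubharmonic near $0$. He asked whether uniformity can be dropped \cite[Section 4, Question 6]{P}, and conjectured that some free plurisubharmonic functions fail to be real analytic \cite[Section 4, Question 5]{P}. His recent treatment through $\Gamma$-convexity \cite{P2} keeps the assumption of uniform real analyticity.

Our main result needs none of these hypotheses.

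\begin{theorem}\label{main}
Let $R$ be a complex vector space. Let $D\subseteq\mathcal M(R)$ be an open free set. Let $f$ be a self-adjoint real free function on $D$ with values in $\B(\E)$. Then $f$ is plurisubharmonic if and only if it has a realization on all of $D$. In that case the following hold.
\begin{enumerate}
\item There is a minimal realization. If $M$ and $\hat M$ are both minimal, there is a bounded invertible operator $L$ such that $I_n\otimes L$ carries the graph of $M(Z)$ onto the graph of $\hat M(Z)$ for all $n$ and all $Z\in D_n$.
\item If $0\in D_1$, there is a minimal normalized realization $M$. For any normalized realization $\hat M$, there are isometric inclusions $\HH^\pm\subseteq\hat\HH^\pm$ under which
$$\hat g=g+iC,\qquad \hat v^\pm=\bbm v^\pm\\0\ebm,\qquad \hat T=T\oplus T',$$
with $C$ a self-adjoint constant and $T'$ an analytic free function.
\end{enumerate}
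\end{theorem}

One direction is easy. Completing the square in \eqref{realization} gives
\begin{equation}\label{max}
\ip{f(Z)\xi}{\xi}=\max_{h^+,h^-}\Big(2\re\ip{M(Z)(\xi,h^-)}{(\xi,h^+)}-\|h^+\|^2-\|h^-\|^2\Big),
\end{equation}
with the maximum attained at $h^\pm=U^\pm(Z)\xi$. So $f$ is a convex function of $M$, and $\ip{f\xi}{\xi}$ is a continuous supremum of pluriharmonic functions. The rest of Theorem \ref{main} is proved in Sections \ref{smooth} and \ref{real}.

Since the right side of \eqref{realization} is real analytic, the conjecture in \cite{P} is false.

\begin{corollary}[Automatic analyticity]
Every plurisubharmonic free function on an open free set is real analytic.
\end{corollary}

On $\mathcal M(R)$, the classical Liouville theorem forces a normalized $T$ to vanish. Thus \cite[Corollary 1.2]{P} holds without any regularity assumption.

\begin{corollary}[Liouville theorem]
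Every plurisubharmonic free function on $\mathcal M(R)$ equals $\re g+(v^+)^*v^++(v^-)^*v^-$ for entire analytic free functions $g$, $v^+$ and $(v^-)^*$.
\end{corollary}

The remaining assertion of \cite[Theorem 1.1]{P} is that plurisubharmonicity spreads from a neighborhood of $0$ to the whole domain. This also holds without uniformity. For a series $\sum c_\omega Z^\omega$, let $C^+$ be the block matrix $[c_{\omega'^*\omega}]_{\omega',\omega}$ indexed by the words whose first letter is some $z_i$. Define $C^-$ likewise using the words whose first letter is some $z_i^*$. These are the Hankel matrices of \cite[Lemma 3.2]{P}.

\begin{theorem}\label{propagation}
Let $f$ be a self-adjoint real analytic free function on a connected open free set $D\subseteq\mathcal M(R)$. The following are equivalent.
\begin{enumerate}
\item $f$ is plurisubharmonic on $D$.
\item There is an $X_0\in D$ such that, for each $k$, we have $\Delta f\geq 0$ on some neighborhood of $X_0^{\oplus k}$ in its level.
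\end{enumerate}
If $R=\C^d$ and $0\in D_1$, they are also equivalent to:
\begin{enumerate}
\item[(3)] All finite principal submatrices of $C^+$ and $C^-$ are positive semidefinite.
\end{enumerate}
\end{theorem}

Theorem \ref{propagation} is proved in Section \ref{prop}. Together, the two theorems contain \cite[Theorem 1.1]{P} and answer Question 6 of that paper affirmatively.

The construction in \cite{P} begins with a power series, which we do not have. Instead, we first use a dilation to show that $f$ is $C^2$. The first derivative of $f$ along similarity orbits then defines an indefinite inner product space. Each point $Y\in D$ splits this space into a positive and a negative part, and the negative part is the graph of $T(Y)$. The construction is global from the start, and it uses neither the monodromy theorem of \cite{P} nor the theorems of L\"owner and Kraus.

\section{Automatic smoothness}\label{smooth}

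This section proves that plurisubharmonic free functions are twice continuously differentiable. Only finitely many levels are involved at a time.

\subsection{A dilation inequality}
For a $d$-tuple of matrices put $\|A\|=\max_i\|A_i\|$. Let $\mathcal S(N,r)$ be the class of functions $G$, defined on $d$-tuples $A$ of $k\times k$ matrices with $k\le N$ and $\|A\|<r$, such that:
\begin{enumerate}
\item $G(A)$ is a positive semidefinite $k\times k$ matrix;
\item $G$ respects unitary conjugation, and direct sums of total size at most $N$;
\item $A\mapsto-\ip{G(A)x}{x}$ is plurisubharmonic for each $x\in\C^k$.
\end{enumerate}

\begin{lemma}\label{dilation}
Let $k\ge1$, $l\ge0$, $G\in\mathcal S(3k+l,r)$ and $0\le\epsilon\le1$. Let $X,L,H,K,Y$ be tuples of norm at most $r/6$, of sizes $k\times k$, $k\times k$, $k\times l$, $l\times k$ and $l\times l$. Then
$$G\bpm X+\epsilon^2L&\epsilon H\\ \epsilon K&Y\epm_{11}\ \ge\ \frac{G(X)}{1+2\epsilon^2},$$
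where the subscript denotes the upper left block of the value of $G$.
\end{lemma}

\begin{proof}
Call the argument on the left $Z$, and put
$$\tilde Z=\bpm X&\epsilon L&H&L\\ 0&X+\epsilon^2L&\epsilon H&\epsilon L\\ 0&\epsilon K&Y&K\\ 0&0&0&X\epm,\qquad
V=\frac1{\sqrt{1+2\epsilon^2}}\bpm-\epsilon\\1\\0\\-\epsilon\epm .$$
Then $\|\tilde Z\|\le(3+2\sqrt2)r/6<r$. The isometry $V$ satisfies $\tilde ZV=VX$ and $V^*\tilde Z=XV^*$, so $X$ is a direct summand of $\tilde Z$. Since $G\ge0$ on the complementary summand, $G(\tilde Z)\ge VG(X)V^*$. In particular $G(\tilde Z)_{22}\ge G(X)/(1+2\epsilon^2)$.

Let $\tilde Z(\zeta)=\Lambda\tilde Z\Lambda^{-1}$, where $\Lambda=\operatorname{diag}(\zeta^2,\zeta,\zeta,1)$. This is a polynomial in $\zeta$ with $\tilde Z(0)=X\oplus Z\oplus X$. By the maximum principle, its norm is less than $r$ on the closed unit disk. On the unit circle, $G(\tilde Z(\zeta))_{22}=G(\tilde Z)_{22}$. The mean value inequality therefore gives $G(Z)_{11}\ge G(\tilde Z)_{22}$.
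\end{proof}

The second paragraph is a Jensen inequality for a semi-invariant subspace in the sense of Sarason \cite{Sar}. The connection between such inequalities and plurisubharmonicity also appears in \cite{P2}.

\subsection{Harnack estimates}

\begin{lemma}\label{harnack}
Let $G\in\mathcal S(3,r)$, and let $x,y\in\C^d$ have norm at most $r/12$. Then
$$|G(x)-G(y)|\le 24r^{-1}\|x-y\|\,G(0).$$
\end{lemma}

\begin{proof}
Write $y=x+\epsilon^2L$ with $\epsilon^2=6\|x-y\|/r$ and $\|L\|=r/6$. Lemma \ref{dilation} with $k=1$ and $l=0$ gives $G(x)\le(1+12\|x-y\|/r)G(y)$. The same inequality for the pair $(y,0)$ gives $G(y)\le2G(0)$. Combine the two, and then interchange $x$ and $y$.
\end{proof}

We gain two more derivatives by applying this estimate to the difference between the two sides of Lemma \ref{dilation}.

\begin{lemma}\label{third}
Let $d=1$, $G\in\mathcal S(12,72)$ and $0<t\le1/2$. Then
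$$|G(2t)-2G(t)+2G(-t)-G(-2t)|\le48t^3G(0).$$
\end{lemma}

\begin{proof}
Put $\epsilon=\sqrt2\,t$. For square matrices $H,K,Y$ of a common size at most $3$, define
$$G'(H,K,Y)=G\bpm0&\epsilon H\\ \epsilon K&Y\epm_{11}-\frac{G(0)}{1+2\epsilon^2}I.$$
By Lemma \ref{dilation}, $G'$ is a function of three variables in $\mathcal S(3,12)$. Also $G'(0)\le4t^2G(0)$. Lemma \ref{harnack} gives
$$|G'(1,1,t)-G'(1,1,-t)|\le16t^3G(0).$$
The matrix $\sm{0&\epsilon\\ \epsilon&\pm t}$ has eigenvalues $\pm2t$ and $\mp t$. Diagonalizing it shows that the upper left entry of its image under $G$ is $\frac13G(\pm2t)+\frac23G(\mp t)$. Substitute this in the last inequality.
\end{proof}

\begin{theorem}\label{C2}
A plurisubharmonic free function $f$ is $C^2$ in operator norm on each level.
\end{theorem}

\begin{proof}
We may assume $\dim R<\infty$. Fix $X_0\in D_n$ and a norm on $M_n(R)$. For small $\delta>0$, the matrices
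$$I_k\otimes X+A\otimes H\qquad(k\le12,\ A\in M_k(\C),\ \|A\|\le72,\ \|X-X_0\|\le\delta,\ \|H\|\le\delta)$$
form a compact subset $E$ of $D$. Suppose that $f\le c$ on $E$. Then for such $X,H$ and each unit vector $\xi\in\E^n$, the function
\begin{equation}\label{slice}
G(A)=c-(I_k\otimes\xi)^*f(I_k\otimes X+A\otimes H)(I_k\otimes\xi)
\end{equation}
lies in $\mathcal S(12,72)$. Lemma \ref{harnack} with $X=X_0$ shows that $f$ is continuous at $X_0$.

We check that such a $c$ exists. Suppose first that $\dim\E<\infty$. Finite plurisubharmonic functions are locally integrable, so by polarization the entries of $f$ are too. Since $f(Z)$ is at most the average of $f$ over a ball centered at $Z$, the function $f$ is locally bounded above, and hence continuous. For general $\E$, apply this to the compressions of $f$ to finite dimensional subspaces of $\E$. It follows that $f$ is weakly continuous, and the uniform boundedness principle gives $\|f\|\le c$ on $E$ for some $c$.

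Now put $\varphi=\ip{f\xi}{\xi}$. Lemma \ref{third} applied to \eqref{slice} gives
$$|\varphi(X+2H)-2\varphi(X+H)+2\varphi(X-H)-\varphi(X-2H)|\le C\|H\|^3$$
for $\|X-X_0\|\le\delta$ and $\|H\|\le\delta/2$, with $C$ independent of $\xi$. The mollifications of $\varphi$ obey the same inequality on a smaller ball. Letting $H\to0$ bounds their third directional derivatives, and polarization bounds all their third derivatives. They are also bounded by $c$, so they are bounded in $C^3$. By the Arzel\`a--Ascoli theorem, $\varphi$ is $C^2$ near $X_0$ with Lipschitz second derivatives. All bounds are independent of the unit vector $\xi$, so polarization in $\xi$ finishes the proof.
\end{proof}

\section{The realization}\label{real}

\subsection{Three forms}
In this subsection, $f$ is any self-adjoint $C^2$ real free function on an open free set $D$.

\subsubsection{The two halves of the Hessian}
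Let $X,Y\in D$. The upper left block of $f\sm{X&H\\K&Y}$ is unchanged by $(H,K)\mapsto(\bar\zeta H,\zeta K)$ for $|\zeta|=1$. Its second order Taylor polynomial at $H=0$, $K=0$ is therefore
$$f(X)+\alpha_{X,Y}(K)+\beta_{X,Y}(H)+\re\gamma_{X,Y}(H,K),$$
where $\alpha_{X,Y}$ and $\beta_{X,Y}$ are operator-valued Hermitian forms and $\gamma_{X,Y}$ is complex bilinear. If $\Delta f\geq 0$ at $X\oplus Y$, then $\alpha_{X,Y}\ge0$ and $\beta_{X,Y}\ge0$. In the other direction, the upper left block of $f\sm{Y&zH\\zH&Y}$ is $\frac12(f(Y+zH)+f(Y-zH))$, and so
\begin{equation}\label{split}
\Delta f(Y)[H]=\alpha_{Y,Y}(H)+\beta_{Y,Y}(H).
\end{equation}
For rational functions this splitting is in \cite[Section 2.2]{DHKMV}.

\subsubsection{The space of symbols}
Let $\V$ be the vector space generated by symbols $[X,S,\xi]$, where $X\in D_m$, $S\in M_{1\times m}(\C)$ and $\xi\in\E^m$ for some $m$. The relations are bilinearity in $(S,\xi)$ and
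\begin{equation}\label{merge}
[X,S,\xi]+[X',S',\xi']=[X\oplus X',(S\ \ S'),\xi\oplus\xi'].
\end{equation}
(Addition by direct sums is also the mechanism of \cite[Lemma 3.1]{P}.) If $S$ has $n$ rows, $[X,S,\xi]$ denotes the column in $\V^n$ formed from those rows. The space $\V^n$ has the same presentation in terms of these symbols, and each of its elements is a single symbol. Scalar matrices act by $\Gamma[X,S,\xi]=[X,\Gamma S,\xi]$.

Linear maps on $\V$ act on $\V^n$ entrywise. Define
$$a[X,S,\xi]=S\xi,\qquad b[X,S,\xi]=Sf(X)\xi,\qquad \V_0=\ker a\subseteq\V.$$
Inner products and forms on $\V^n$ are linear in the first variable, and we abbreviate $F(s,s)$ to $F(s)$.

\begin{lemma}\label{forms}
Fix $n$. For each $m$ and $X\in D_m$, let $\phi_X(S',S)\in\B(\E^m)$ be linear in $S\in M_{n\times m}(\C)$ and conjugate linear in $S'\in M_{n\times m}(\C)$. Suppose that $\phi_X(S)=\phi_X(S,S)$ satisfies
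$$\phi_{X\oplus X'}\big((S\ \ 0)\big)=\phi_X(S)\oplus0,\qquad \phi_{VXV^*}(SV^*)=V\phi_X(S)V^*\quad(V\text{ unitary}).$$
Let $\phi_{X',X}(S',S)$ be the $(1,2)$ block of $\phi_{X'\oplus X}\big((S'\ \ 0),(0\ \ S)\big)$. Then
$$F\big([X,S,\xi],[X',S',\xi']\big)=\ip{\phi_{X',X}(S',S)\xi}{\xi'}$$
defines a sesquilinear form on $\V^n$, and $F([X,S,\xi])=\ip{\phi_X(S)\xi}{\xi}$.
\end{lemma}

\begin{proof}
Both hypotheses polarize. They give $\phi_{X\oplus X}(c\otimes S',c\otimes S)=c^*c\otimes\phi_X(S',S)$, first for the row $c=(1\ \ 0)$ and then for every row $c$ of length two. Polarizing in $c$ yields $\phi_{X,X}=\phi_X$.

Let $X=\bigoplus X_i$ with $X_i\in D$. Suppose that $S'$ is supported in block $i$ and $S$ in block $j$. If $i\ne j$, conjugation by the unitaries $\bigoplus\zeta_kI$ shows that only the $(i,j)$ block of $\phi_X(S',S)$ can be nonzero. If $i=j$, the first hypothesis shows the same. Splitting off the other summands identifies this block as $\phi_{X_i,X_j}(S'_i,S_j)$. By sesquilinearity,
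$$\phi_X(S',S)=\big[\phi_{X_i,X_j}(S_i',S_j)\big]_{i,j}$$
for all $S',S$. Applied to three summands, this shows that $F$ respects \eqref{merge} in each variable.
\end{proof}

For $Y\in D_n$, the lemma provides forms on $\V^n$ whose values at $s=[X,S,\xi]$ are
\begin{align*}
\Omega(s)&=\ip{\partial f(X)[S^*SX-XS^*S]\,\xi}{\xi},\\
N_Y^+(s)&=\ip{\alpha_{X,Y}(SX-YS)\,\xi}{\xi},\\
N_Y^-(s)&=\ip{\beta_{X,Y}(XS^*-S^*Y)\,\xi}{\xi}.
\end{align*}
The forms $N_Y^\pm$ are Hermitian. The form $\Omega$ does not involve $Y$, and $\Omega(s)=\sum_i\Omega(s_i)$, where the $s_i\in\V$ are the entries of $s$. Define subspaces of $\V^n$ by
$$W^-(Y)=\{[X,S,\xi]:SX=YS\},\qquad W^+(Y)=\{[X,S,\xi]:XS^*=S^*Y\},$$
and put $W_0^\pm(Y)=W^\pm(Y)\cap\V_0^n$. Observe that
\begin{equation}\label{functorial}
\begin{aligned}
\Gamma Y=Y'\Gamma&\ \Longrightarrow\ \Gamma W^-(Y)\subseteq W^-(Y'),\\
Y\Gamma^*=\Gamma^*Y'&\ \Longrightarrow\ \Gamma W^+(Y)\subseteq W^+(Y').
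\end{aligned}
\end{equation}

\begin{lemma}\label{identities}
Let $Y\in D_n$ and $s,s'\in\V^n$.
\begin{enumerate}
\item The form $\Psi(s,s')=\Omega(s,s')+\ip{a(s)}{b(s')}$ is Hermitian.
\item If $s\in W^-(Y)$ and $s'\in W^+(Y)$, then $\Omega(s,s')=0$, $N_Y^+(s,\cdot)=0$ and $N_Y^-(s',\cdot)=0$.
\item $\Omega=N_Y^+-N_Y^-$ on $\V_0^n$.
\item There are $w_t^\pm\in W_0^\pm(Y)$ with $N_Y^\pm(s-w_t^\pm)\to0$ as $t\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $s=[X,S,\xi]$ and $s'=[X',S',\xi']$. The real derivative of $f$ is $2\re\partial f$.

(1) Differentiate $f(e^{itS^*S}Xe^{-itS^*S})=e^{itS^*S}f(X)e^{-itS^*S}$ at $t=0$. This gives $\Omega(s)-\overline{\Omega(s)}=\ip{b(s)}{a(s)}-\ip{a(s)}{b(s)}$, so $\Psi(s)$ is real.

(2) Here $S'^*SX-X'S'^*S$, $SX-YS$ and $X'S'^*-S'^*Y$ all vanish. Use the formula for the forms in Lemma \ref{forms}.

(3) Suppose $S\xi=0$. Put $Z=X\oplus Y$, $\Sigma=\sm{0&0\\S&0}$ and $\eta=\xi\oplus0$, so that $\Sigma\eta=\Sigma^*\eta=0$. For scalar matrices $A$ near the identity let $\psi(A)=\ip{f(AZA^{-1})\eta}{\eta}$. Since $\Sigma^2=0$, the definitions give, for real $t$,
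\begin{align*}
\psi(1+t\Sigma)&=\psi(1)+t^2N_Y^+(s)+o(t^2),\\
\psi(1+t\Sigma^*)&=\psi(1)+t^2N_Y^-(s)+o(t^2).
\end{align*}
The unitary $V_t=e^{t(\Sigma^*-\Sigma)}$ fixes $\eta$, so $\psi(V_tA)=\psi(A)$. Moreover
$$V_t(1+t\Sigma)=1+t\Sigma^*+\tfrac{t^2}2\big(S^*S\oplus(-SS^*)\big)+O(t^3).$$
The real derivative of $\psi$ at $1$ in the direction $S^*S\oplus(-SS^*)$ is $2\re\Omega(s)$, which equals $2\Omega(s)$ by (1). Comparing coefficients of $t^2$ gives $N_Y^+(s)=N_Y^-(s)+\Omega(s)$.

(4) Put $K=SX-YS$ and $H=XS^*-S^*Y$. For small $t>0$ let
$$w_t^+=\left[\bpm X&0\\tK&Y\epm,(0\ \ t^{-1}),\xi\oplus0\right],\qquad
w_t^-=\left[\bpm X&tH\\0&Y\epm,(0\ \ t^{-1}),\xi\oplus0\right].$$
These lie in $W_0^+(Y)$ and $W_0^-(Y)$. If $X_t$ is the matrix in $w_t^+$ and $\tilde\xi=\xi\oplus\xi\oplus0$, then
$$N_Y^+(s-w_t^+)=\ip{\alpha_{X\oplus X_t,Y}\big((K\ \ {-K}\ \ 0)\big)\tilde\xi}{\tilde\xi}.$$
The right side is continuous at $t=0$ because $f$ is $C^2$. At $t=0$, a unitary mixing the two copies of $X$ replaces $(K\ \ {-K})$ by $(0\ \ \sqrt2K)$ and $\xi\oplus\xi$ by $\sqrt2\xi\oplus0$. The first copy of $X$ then splits off as a direct summand, so the value is $0$. The argument for $w_t^-$ is the same.
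\end{proof}

\subsection{The Krein space}
From now until the end of Section \ref{real}, $f$ is plurisubharmonic. By Theorem \ref{C2} the preceding results apply, and $N_Y^\pm\ge0$. Put $N_Y=N_Y^++N_Y^-$. For $s,s'\in\V_0^n$, Lemma \ref{identities}(2)--(4) and the Cauchy--Schwarz inequality give
\begin{gather}
|\Omega(s,s')|^2\le N_Y(s)N_Y(s'),\label{CS}\\
N_Y^\pm(s)=\sup\{|\Omega(s,w)|^2:w\in W_0^\pm(Y),\ |\Omega(w)|\le1\}.\label{dual}
\end{gather}
They also show that $N_Y=\pm\Omega$ on $W_0^\pm(Y)$, that these two spaces are $N_Y$-orthogonal, and that their sum is $N_Y$-dense in $\V_0^n$.

\subsubsection{Independence of the point}
We show that the topology defined by $N_Y$ does not depend on $Y$. The two devices used, a triangular matrix with a difference in the corner and the unitary orbit of a direct sum, are those behind the two proofs of the monodromy theorem in \cite{P}.

\begin{lemma}\label{compare}
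Let $Y,Y'\in D_n$. Suppose that $\hat Y=\sm{Y&Y'-Y\\0&Y'}$ and $\check Y=\sm{Y&0\\Y'-Y&Y'}$ lie in $D$. Then $N_{Y'}\le6N_Y$ on $\V_0^n$.
\end{lemma}

\begin{proof}
Let $w\in W_0^-(Y)$ and $w'\in W_0^-(Y')$. We have $\hat Y\sm{1\\0}=\sm{1\\0}Y$ and $\hat Y\sm{1\\1}=\sm{1\\1}Y'$. By \eqref{functorial}, the column $(w'-w,w')$ lies in $W_0^-(\hat Y)$, where $\Omega\le0$. Thus
$$0\ge\Omega(w'-w)+\Omega(w')=N_Y^+(w')-N_Y^-(w'-w)+\Omega(w').$$
By Lemma \ref{identities}(4), we can choose $w$ to make the middle term as small as we like. Hence $N_Y^+(w')\le|\Omega(w')|$, and
$$N_Y(w')=2N_Y^+(w')-\Omega(w')\le3|\Omega(w')|.$$
Now \eqref{CS} at $Y$ and \eqref{dual} at $Y'$ give $N_{Y'}^-\le3N_Y$. The same argument with $\check Y$ and $W_0^+$ gives $N_{Y'}^+\le3N_Y$.
\end{proof}

Let $e_i$ denote the standard basis columns. For $s\in\V_0$ put $\|s\|_Y^2=N_Y(e_1s)$. Two nonnegative forms are \dfn{equivalent} if each is at most a constant times the other.

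\begin{lemma}\label{equivalent}
For any $Y\in D_n$ and $Y_0\in D$, the forms $N_Y(s)$ and $\sum_i\|s_i\|_{Y_0}^2$ are equivalent on $\V_0^n$.
\end{lemma}

\begin{proof}
Since $D$ is open and contains $Y\oplus Y$, Lemma \ref{compare} applies in both orders when $Y'$ is near $Y$. So the equivalence class of $N_Y$ is locally constant. It is therefore constant on the unitary orbit of $Y$, which is connected. As $N_Y(Vs)=N_{V^*YV}(s)$, every unitary $V$ acts boundedly on $(\V_0^n,N_Y)$. The unitaries span $M_n(\C)$, so the matrix units act boundedly too. This proves the lemma for $Y_0=Y$.

Apply that case to $Y\oplus Y_0$. It shows that $N_{Y\oplus Y_0}(e_1s)=\|s\|_Y^2$ and $N_{Y\oplus Y_0}(e_{n+1}s)=\|s\|_{Y_0}^2$ are equivalent on $\V_0$.
\end{proof}

Fix $Y_0\in D$, taking $Y_0=0$ if $0\in D_1$. Let $\HH$ be the Hilbert space obtained from $(\V_0,\|\cdot\|_{Y_0})$ by factoring out null vectors and completing. Let $u:\V_0\to\HH$ be the natural map. By \eqref{CS} and Lemma \ref{equivalent}, we have $\Omega(s,s')=\ip{Ju(s)}{u(s')}$ on $\V_0$ for a bounded self-adjoint operator $J$. By \eqref{dual}, $J$ is bounded below, and so it is invertible. Passing to the equivalent inner product $\ip{|J|\,\cdot}{\cdot}$, we may assume
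$$\HH=\HH^+\oplus\HH^-,\qquad J=1\oplus(-1),\qquad u=(u^+,u^-).$$
If $Y_0=0\in D_1$, then $|J|=1$ already, and $\HH^\pm$ is the closure of $u(W_0^\pm(0))$.

\subsubsection{The contraction}
The next lemma is the usual description of a definite subspace by its angle operator \cite{Bog}.

\begin{lemma}\label{angle}
For $Y\in D_n$, the closure of $u(W_0^-(Y))$ is the graph of an operator $T(Y):(\HH^-)^n\to(\HH^+)^n$ with $\|T(Y)\|<1$.
\end{lemma}

\begin{proof}
Let $\mathcal L^\pm$ be the closure of $u(W_0^\pm(Y))$. By Lemma \ref{equivalent}, $N_Y$ induces an equivalent inner product on $\HH^n$, for which $\mathcal L^+$ and $\mathcal L^-$ are orthogonal complements. They are also $J$-orthogonal, and $\pm\ip{Jh}{h}\ge c\|h\|^2$ on $\mathcal L^\pm$ for some $c>0$. Hence $\mathcal L^-$ is the graph of an operator of norm less than $1$ defined on a closed subspace of $(\HH^-)^n$. A vector $h\in(\HH^-)^n$ orthogonal to that subspace is $J$-orthogonal to $\mathcal L^-$, and so lies in $\mathcal L^+$. Then $-\|h\|^2=\ip{Jh}h\ge0$, so $h=0$.
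\end{proof}

\subsection{Existence}
It remains to account for the symbols outside $\V_0$.

\begin{theorem}\label{existence}
The function $f$ has a minimal realization, which can be taken normalized if $0\in D_1$.
\end{theorem}

\begin{proof}
Define $\sigma:\E\to\V$ by $\sigma x=[Y_0,e_1^*,e_1x]$, so that $a\sigma=1$. Extend $u$ to $\V$ by $u(s)=u(s-\sigma a(s))$. Define linear maps $p,q:\V\to\E$ by the Riesz representation theorem:
$$\ip{p(s)}{x}=\Psi\big(s-\tfrac12\sigma a(s),\sigma x\big),\qquad q=b-p.$$
Since $\Psi$ is Hermitian and equals $\Omega$ on $\V_0$, expanding $\Psi(s-\sigma a(s),s'-\sigma a(s'))$ gives
$$\Psi(s,s')=\ip{Ju(s)}{u(s')}+\ip{p(s)}{a(s')}+\ip{a(s)}{p(s')}.$$
Consequently, on every $\V^n$,
\begin{equation}\label{Omega}
\Omega(s,s')=\big\langle(p,u^+)(s),(a,u^+)(s')\big\rangle-\big\langle(a,u^-)(s),(q,u^-)(s')\big\rangle.
\end{equation}

Fix $Y\in D_n$ and put $\tau\xi=[Y,I,\xi]$. This element lies in both $W^+(Y)$ and $W^-(Y)$. Define
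$$U^\pm(Y)=u^\pm\tau,\qquad P(Y)=p\tau,\qquad Q(Y)=q\tau=f(Y)-P(Y).$$
These operators are bounded, locally uniformly in $Y$. Indeed, the forms which define them are given by $f$ and its first two derivatives at direct sums of a fixed number of copies of $Y$ and $Y_0$.

Each $s\in W^-(Y)$ has the form $\tau\xi+w$, where $\xi=a(s)$ and $w\in W_0^-(Y)$. Put $h=u^-(w)$, and suppress the argument $Y$. Then $u^+(w)=Th$. Since $\Omega(w,\tau\eta)=0$ for all $\eta$, equation \eqref{Omega} gives $p(w)=((U^-)^*-(U^+)^*T)h$. Thus the operator
$$M(Y)=\bbm P&(U^-)^*-(U^+)^*T\\ U^+&T\ebm\bbm1&0\\-U^-&1\ebm$$
satisfies the first of the relations
\begin{equation}\label{graphs}
\begin{aligned}
M(Y)\,(a,u^-)(s)&=(p,u^+)(s)&&\text{for }s\in W^-(Y),\\
M(Y)^*(a,u^+)(s)&=(q,u^-)(s)&&\text{for }s\in W^+(Y).
\end{aligned}
\end{equation}
By Lemma \ref{angle}, the map $(a,u^-)$ has dense range on $W^-(Y)$. The second relation therefore follows from the first, \eqref{Omega} and Lemma \ref{identities}(2).

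Suppose $\Gamma Y=Y'\Gamma$. The maps $a,p,u^\pm$ commute with $\Gamma$, so \eqref{functorial}, \eqref{graphs} and density give $\Gamma M(Y)=M(Y')\Gamma$. As $M$ is locally bounded, it is an analytic free function.

Name the blocks of $M$ as in \eqref{Mblocks}. Taking $s=\tau\xi$ in \eqref{graphs} yields
\begin{equation}\label{four}
\begin{aligned}
U^+&=v^++TU^-,&\qquad P&=g/2+(v^-)^*U^-,\\
U^-&=v^-+T^*U^+,&Q&=g^*/2+(v^+)^*U^+.
\end{aligned}
\end{equation}
The left column is \eqref{state}. Adding the equations in the right column gives \eqref{realization}. Since $u[X,S,\xi]=SU(X)\xi$, the realization is minimal. Finally, if $Y_0=0\in D_1$, then $U(0)=u\sigma=0$ and $T(0)=0$, whence $v^\pm(0)=0$.
\end{proof}

\subsection{Uniqueness}
Let $M$ now be any realization of $f$. Define $U^\pm,P,Q$ by \eqref{four}, and for $s=[X,S,\xi]$ put
$$u^\pm(s)=SU^\pm(X)\xi,\qquad p(s)=SP(X)\xi,\qquad q(s)=SQ(X)\xi.$$
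We express the three forms, which depend only on $f$, in these terms.

\begin{lemma}\label{compute}
Equations \eqref{Omega} and \eqref{graphs} hold. With $T,v^\pm,U^-$ and their derivatives evaluated at $Y$, we have
\begin{equation}\label{Nformula}
\begin{aligned}
N_Y^+(s)&=\big\|(1-TT^*)^{-1/2}\big(u^+(s)-v^+a(s)-Tu^-(s)\big)\big\|^2,\\
N_Y^-(s)&=\big\|(1-T^*T)^{-1/2}\big(u^-(s)-v^-a(s)-T^*u^+(s)\big)\big\|^2,
\end{aligned}
\end{equation}
and
\begin{equation}\label{alphaformula}
\ip{\alpha_{Y,Y}(H)\xi}{\xi}=\ip{(1-TT^*)^{-1}w}{w},\qquad w=\partial v^+[H]\xi+\partial T[H]U^-\xi.
\end{equation}
If $M$ is minimal, then $(a,u^-)$ has dense range on $W^-(Y)$ and $(a,u^+)$ has dense range on $W^+(Y)$.
\end{lemma}

\begin{proof}
Equation \eqref{graphs} follows from \eqref{four} because $M$ preserves intertwinings. Differentiating \eqref{max}, and using stationarity at the maximizer, gives
$$\ip{\partial f(X)[H]\xi}{\xi}=\ip{\partial M(X)[H](\xi,U^-(X)\xi)}{(\xi,U^+(X)\xi)}.$$
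For $H=S^*SX-XS^*S$ we have $\partial M(X)[H]=S^*SM(X)-M(X)S^*S$. This gives \eqref{Omega} for $s=s'$, and hence in general.

Next apply \eqref{max} at $\sm{X&0\\tK&Y}$ to the vector $\xi\oplus0$, writing $h^\pm=h_1^\pm\oplus h_2^\pm$. Let $M'$ be as in \eqref{triangular}, and let $w$ be the $\HH^+$ component of $M'(\xi,h_1^-)$. The quantity to be maximized is the one for $X$, plus
$$2t\re\ip{w}{h_2^+}+2\re\ip{Th_2^-}{h_2^+}-\|h_2^+\|^2-\|h_2^-\|^2.$$
The maximum of this expression over $h_2^\pm$ is $t^2\ip{(1-TT^*)^{-1}w}{w}$. Maximizing over $h_1^\pm$ shows that $\ip{\alpha_{X,Y}(K)\xi}{\xi}$ is the value of $\ip{(1-TT^*)^{-1}w}{w}$ at $h_1^-=U^-(X)\xi$. The two cases listed after \eqref{triangular} give the formula for $N_Y^+$ and \eqref{alphaformula}. Upper triangular matrices give the formula for $N_Y^-$.

By \eqref{Nformula}, $N_Y(s)$ is equivalent to $\|u(s)\|^2$ on $\V_0^n$. If $M$ is minimal, it follows that $u(W_0^-(Y))+u(W_0^+(Y))$ is dense in $\HH^n$. The two summands lie in the graphs of $T$ and $T^*$, which are complementary closed subspaces. So each is dense in its graph. Adding the elements $[Y,I,\xi]$ proves the last assertion.
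\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
Let $M$ be minimal, let $\hat M$ be another realization, and use hats for the objects attached to $\hat M$. Let $\sigma$ be as in Theorem \ref{existence}. Computing $\Omega(s,\sigma x)$ from \eqref{Omega} in both realizations gives
\begin{equation}\label{pdiff}
\hat p(s)-p(s)=(u\sigma)^*Ju(s)-(\hat u\sigma)^*\hat J\hat u(s)\qquad(s\in\V_0).
\end{equation}

(1) By \eqref{Nformula}, $\|u(s)\|^2$ and $\|\hat u(s)\|^2$ are equivalent on $\V_0$. If $\hat M$ is minimal, there is thus a bounded invertible $V$ with $\hat u=Vu$ on $\V_0$. By \eqref{pdiff} and the decomposition $\V=\V_0\oplus\sigma\E$, there are bounded operators $L_i$ such that
$$(a,\hat u,\hat p)=(a,\ Vu+L_1a,\ p+L_2u+L_3a)$$
on $\V$. The right side is $L(a,u,p)$ for an invertible triangular operator $L$. By Lemma \ref{compute}, the graph of $M(Z)$ is the closure of $(a,u,p)(W^-(Z))$, up to the order of the coordinates. The same holds for $\hat M$, which proves (1).

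(2) Suppose both realizations are normalized. At $Y=0$, equation \eqref{Nformula} says that $\|u^\pm(s)\|=\|\hat u^\pm(s)\|$ for all $s\in\V$. So $\hat u^\pm=V^\pm u^\pm$ for isometries $V^\pm$. Since $u\sigma$ and $\hat u\sigma$ vanish, \eqref{pdiff} gives $\hat p=p+\ell a$ and $\hat q=q-\ell a$, where $2\ell=\hat g(0)-g(0)$. The operator $\ell$ is skew-adjoint because $\re\hat g(0)=f(0)=\re g(0)$. Now \eqref{graphs} and density give
$$\hat g=g+2\ell,\qquad\hat v^\pm=V^\pm v^\pm,\qquad\hat TV^-=V^+T,\qquad\hat T^*V^+=V^-T^*.$$
This is the assertion of (2).
\end{proof}

\subsection{Two consequences}
The first consequence removes connectedness from \cite[Corollary 2.2]{P}. The second shows that a uniform upper bound on $f$ is enough to make the realization uniformly analytic.

\begin{corollary}
A pluriharmonic self-adjoint free function on any open free set is the real part of an analytic free function.
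\end{corollary}

\begin{proof}
The forms $N_Y^\pm$ vanish, so $\HH=0$ in Theorem \ref{existence}.
\end{proof}

\begin{corollary}
Let $R$ be an operator space and $X\in D$. Suppose that $D$ contains $B_r=\bigcup_k\{Z:\|Z-X^{\oplus k}\|<r\}$, and that $f\le c$ on $B_r$. Then for any realization, $g$ and $v^\pm$ are bounded on $B_{r/2}$, and $\sup_{B_{r/2}}\|T\|<1$.
\end{corollary}

\begin{proof}
By \eqref{realization}, $\re g+\frac12(v^+)^*v^++\frac12(v^-)^*v^-\le c$ on $B_r$. Restrict to disks centered at $X^{\oplus k}$. The Borel--Carath\'eodory inequality bounds $\ip{g\xi}{\xi}$ on $B_{r/2}$, uniformly in unit vectors $\xi$. This bounds $g$, and hence $v^\pm$. The Schwarz--Pick lemma, applied to the matrix coefficients of $T$, gives $\|T\|\le(2\|T(X)\|+1)/(2+\|T(X)\|)$ there.
\end{proof}

\section{Plurisubharmonicity is decided at a point}\label{prop}

We now prove Theorem \ref{propagation}. Without a uniform radius of convergence, we cannot move the realization along a path in steps of fixed size as in \cite{P}. Instead we attach measures to each point, and show that their mass cannot cross a gap in their support.

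\subsection{Two continuation lemmas}
Let $O\subseteq\mathbb R^N$ be open and connected. The first lemma is a classical argument; compare Calabi \cite{Cal}.

\begin{lemma}\label{kernel}
Let $k$ be real analytic on $O\times O$. For $y\in O$, the kernel $k$ is positive semidefinite on a neighborhood of $y$ if and only if the matrix $[\partial_1^\mu\partial_2^\nu k(y,y)]_{\mu,\nu}$ of real partial derivatives is positive semidefinite. If this holds at one point of $O$, it holds at every point.
\end{lemma}

\begin{proof}
Derivatives are limits of finite differences, which gives one implication. The Taylor expansion at $(y,y)$ gives the other. The first condition is open in $y$ and the second is closed.
\end{proof}

The second lemma follows Bernstein's method of proving analyticity by rapid polynomial approximation.

\begin{lemma}\label{gap}
For $y\in O$, let $\nu_y$ be a positive measure on $\mathbb R$ with $\nu_y((-1,0))=0$ and with moments $m_j(y)$. Suppose that each point of $O$ has a neighborhood in $\C^N$ to which all the $m_j$ extend holomorphically, with $|m_j|\le c^{j+1}$ for some $c\geq 1$. Then $y\mapsto\nu_y((-\infty,-1])$ is real analytic.
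\end{lemma}

\begin{proof}
Work in a polydisk inside such a neighborhood, centered at a point of $O$. At its real points, $\nu_y$ is supported in $E=[-c,-1]\cup[0,c]$. Put $z=(2x+1)/(2c+1)$ and $\theta=1-(2c+1)^{-2}$. For $x\in E$,
$$\operatorname{sgn}z=\sum_{j\geq 0}\pi_j(x),\qquad\pi_j(x)=\binom{2j}{j}4^{-j}z(1-z^2)^j,\qquad|\pi_j(x)|\le\theta^j.$$
The polynomial $\pi_j$ has degree $2j+1$, and the moduli of its coefficients sum to at most $2^j$. Hence $\varphi_j(y)=\int\pi_j\,d\nu_y$ extends holomorphically with $|\varphi_j|\le c^2(2c^2)^j$. At real points, $|\varphi_j|\le c^2\theta^j$.

Apply the two-constants theorem \cite[Section 4.3]{Ran} on half disks, one variable at a time. For every $\delta>0$ it gives a smaller concentric polydisk, independent of $j$, on which $|\varphi_j|\le c^2(\theta^{1-\delta}(2c^2)^\delta)^j$. For small $\delta$, the series $\sum\varphi_j$ converges uniformly there. The function in question is $\frac12(m_0-\sum\varphi_j)$.
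\end{proof}

\subsection{The moments}
In this subsection $R=\C^d$, $0\in D_1$, and $f$ is any self-adjoint real analytic free function on an open free set $D$. Fix $n$, $H\in M_n(R)$ and $\xi\in\E^n$. Let $O$ be the component of $D_n$ containing the zero matrix $0_n$. Put $S=(0\ \ I_n\ \ 0)$ and $\eta=\xi\oplus0\oplus0$, and define
$$\kappa^\pm(Z,Z')=N_{0_n}^\pm\big([Z,S,\eta],[Z',S,\eta]\big)\qquad(Z,Z'\in D_{3n}).$$
These kernels are real analytic, since they are given by second derivatives of $f$ at $Z'\oplus Z\oplus0_n$. For $Y\in O$ and small real $\lambda,t$, let
$$Z(Y,\lambda,t)=\bpm Y&0&0\\ tH&Y&\lambda Y\\0&0&0\epm .$$
Let $k_{ij}^\pm(Y,Y')$ be the Taylor coefficient of $tt'\lambda^{2i}\lambda'^{2j}$ in $\kappa^\pm(Z(Y,\lambda,t),Z(Y',\lambda',t'))$. It is real analytic on $O\times O$. Put $m_j^\pm(Y)=k_{j0}^\pm(Y,Y)$.

\begin{lemma}\label{moments}
For all $Y\in O$ and $i,j\ge0$,
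\begin{gather*}
k_{ij}^\pm(Y,Y)=m_{i+j}^\pm(Y),\qquad m_j^-(Y)+m_{j+1}^-(Y)=m_{j+1}^+(Y),\\
\ip{\alpha_{Y,Y}(H)\xi}{\xi}=m_0^+(Y)-m_0^-(Y).
\end{gather*}
\end{lemma}

\begin{proof}
By analyticity it suffices to treat $Y$ near $0$. Suppose first that $f$ is plurisubharmonic on an open free set containing $0$, and take a normalized realization there. By \eqref{Nformula}, $\kappa^\pm(Z,Z')=\ip{SU^\pm(Z)\eta}{SU^\pm(Z')\eta}$.

Write $U^\pm(Z(Y,\lambda,t))\eta=(h_1^\pm,h_2^\pm,h_3^\pm)$, and evaluate $T$, $v^+$ and their derivatives at $Y$. Equations \eqref{triangular} and \eqref{four} give
\begin{gather*}
h_2^+=t\big(\partial v^+[H]\xi+\partial T[H]h_1^-\big)+Th_2^-+\lambda Th_3^-,\\
h_2^-=T^*h_2^+,\qquad h_3^-=\lambda T^*h_2^+.
\end{gather*}
At $t=0$ we have $h_1^-=U^-(Y)\xi$. Let $w$ be as in \eqref{alphaformula}, and put $x_0=(1-TT^*)^{-1}w$ and $B=TT^*(1-TT^*)^{-1}$. Then the coefficient of $t$ in $h_2^+$ is
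$$\big(1-(1+\lambda^2)TT^*\big)^{-1}w=\sum_j\lambda^{2j}B^jx_0.$$
Since $TT^*=B(1+B)^{-1}$, we obtain
$$k_{ij}^+(Y,Y)=\ip{B^{i+j}x_0}{x_0},\qquad k_{ij}^-(Y,Y)=\ip{B^{i+j+1}(1+B)^{-1}x_0}{x_0}.$$
Together with \eqref{alphaformula}, these give all three identities.

Now let $f$ be general. The identities are real linear in $f$, and each of their Taylor coefficients at $Y=0$ involves only finitely many $c_\omega$. So it is enough to show that, for each $N$, the degree $N$ Taylor polynomials of the functions already treated span all self-adjoint polynomials of degree at most $N$ over $\mathbb R$. Every such polynomial is a real combination of scalar self-adjoint polynomials tensored with positive operators. We may therefore take $\E=\C$.

For a tuple of matrices $A$ and a vector $x$, the function
$$(x\otimes I)^*\Big(1-\sum_iA_i\otimes Z_i-\sum_iA_i^*\otimes Z_i^*\Big)^{-1}(x\otimes I)$$
is convex, hence plurisubharmonic, on a free ball about $0$. Its coefficients are $\ip{A^\omega x}{x}$. If the truncations of these functions did not span the polynomials of degree at most $N$ over $\C$, some nonzero polynomial in $z,z^*$ would vanish on all tuples of matrices, which is impossible. The truncations are self-adjoint, so their real span is as required.
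\end{proof}

\subsection{Propagation}

\begin{proof}[Proof of Theorem \ref{propagation}]
Clearly (1) implies (2). To see that (1) implies (3), take a normalized realization and expand the inverse in \eqref{realization} as a geometric series, as in \cite[Lemma 3.3]{P}. Every word factors uniquely into maximal runs of starred and unstarred letters. It follows that the $(\omega',\omega)$ entry of $C^\pm$ is $(U^\pm_{\omega'})^*U^\pm_\omega$, where $U^\pm_\omega$ is the coefficient of $Z^\omega$ in $U^\pm$.

Assume (2) or (3). In case (2), with $X_0\in D_m$, we use the change of base point from \cite{P,PTD}. That is, we regard $Z\mapsto f(Z+I_k\otimes X_0)$ as a free function over $M_m(R)$, whose level $k$ comes from $D_{km}$. If it is plurisubharmonic then so is $f$, because $f(X^{\oplus m})=f(X)^{\oplus m}$. So we may assume $X_0=0\in D_1$.

By \eqref{split}, we must show that $\alpha_{Y,Y}\ge0$ and $\beta_{Y,Y}\geq 0$ for every $Y\in D$. Replacing $f$ by $Z\mapsto f(Z^*)$, over the conjugate vector space, preserves the hypotheses and interchanges $\alpha$ and $\beta$. So we consider only $\alpha$. Fix $Y_1\in D_n$, $H$ and $\xi$. Restrict to a finite dimensional subspace of $R$ containing the entries of $H$ and of a path from $0_n$ to $Y_1$. We are then in the setting of Lemma \ref{moments}, with $Y_1\in O$.

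We claim that the matrix of derivatives of $\kappa^\pm$ at $0$ is positive semidefinite. In case (3), this follows from the Taylor expansion
$$\kappa^\pm(Z,Z')=\sum_{\omega,\omega'}\ip{c_{\omega'^*\omega}\,SZ^\omega\eta}{S(Z')^{\omega'}\eta},$$
where the words run over the index set of $C^\pm$. In case (2), fix $l$. For $Z_1,\dots,Z_l$ close enough to $0$, we have $\Delta f\geq 0$ at $Z_1\oplus\dots\oplus Z_l\oplus0_n$, and so $[\kappa^\pm(Z_i,Z_j)]\ge0$ by \eqref{merge}. Any finite combination of derivatives at $0$ is a limit of finite differences with a fixed number of nodes. This proves the claim.

By Lemma \ref{kernel}, $\kappa^\pm$ is a positive semidefinite kernel near $0$. Hence so is $\sum\zeta_i\bar\zeta_jk_{ij}^\pm(Y,Y')$, for any finitely many scalars $\zeta_i$. Applying Lemma \ref{kernel} again, and then Lemma \ref{moments}, we find that the Hankel matrices $[m_{i+j}^\pm(Y)]$ are positive semidefinite for every $Y\in O$. Cauchy's estimates in $\lambda$ show that the $m_j^\pm$ satisfy the local bounds in Lemma \ref{gap}. By Hamburger's theorem, they are the moments of compactly supported positive measures $\nu_Y^\pm$ on $\mathbb R$. The second identity of Lemma \ref{moments} becomes
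\begin{equation}\label{measures}
(1+x)\,d\nu_Y^-(x)=x\,d\nu_Y^+(x).
\end{equation}
On $(-1,0)$ the two sides have opposite signs, so both measures vanish there. By Lemma \ref{gap}, the functions $Y\mapsto\nu_Y^\pm((-\infty,-1])$ are real analytic on $O$.

The parameter $\lambda$ enters $Z(Y,\lambda,t)$ only through $\lambda Y$. So for $Y$ near $0$, the series $\sum m_j^\pm(Y)\lambda^{2j}$ converges at $\lambda=2$, and $\nu_Y^\pm$ is supported in $[-\frac14,\frac14]$. The two real analytic functions above thus vanish near $0$, and hence on all of $O$. Both measures are therefore supported in $[0,\infty)$, where \eqref{measures} gives $\nu_Y^-\le\nu_Y^+$. By the last identity of Lemma \ref{moments},
$$\ip{\alpha_{Y_1,Y_1}(H)\xi}{\xi}=\nu_{Y_1}^+(\mathbb R)-\nu_{Y_1}^-(\mathbb R)\ge0,$$
as required.
\end{proof}

\section{Questions}

The proofs leave the following matters open.
\begin{enumerate}
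\item Theorem \ref{C2} obtains Lipschitz second derivatives at level one from the first twelve levels. What is the exact regularity forced by the first $N$ levels?
\item Which open free sets have the form $\{Z:f(Z)<0\}$ for a plurisubharmonic free function $f$ defined near their closure? By Theorem \ref{main}, allowing nonsmooth defining functions does not enlarge this class.
\end{enumerate}

\end{document}
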